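# The Two-user Bosonic Interference Channel with Unlimited Classical Cooperation: Four-party Outer Bounds and the Quantum Capacity Region to within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies two transmitter–receiver pairs that send qubits through a shared beam splitter, while all four terminals exchange classical messages for free. Novel outer bounds of the types $Q_1+Q_2$, $2Q_1+Q_2$ and $Q_1+2Q_2$ are derived from four-party entanglement monotones. They hold for arbitrary adaptive protocols with an average photon constraint. An inner bound is obtained by converting any code for the classical Gaussian interference channel into an entanglement distribution protocol.

Together with assisted distillation, these bounds characterize the capacity region of the symmetric channel to within 16 qubits per user, for every transmissivity, photon budget, loss and thermal noise level. At a fixed transmissivity, the sum capacity is asymptotically half of the cut-set bound. In weak interference, the region is approximately that of a classical Gaussian interference channel *without* cooperation.

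## I. Introduction

This work considers two pairs of terminals whose optical or microwave modes are mixed by a beam splitter. Each pair wants to share entanglement or, equivalently by teleportation, to transmit qubits. Local operations and classical communication (LOCC) among the four terminals are unrestricted. The model describes two quantum links with crosstalk, and also a quantum transducer used in both directions at once [1].

Classical communication enables feedback, cooperation between the transmitters and cooperation between the receivers. Entanglement created between the wrong terminals can also be stored and used later. A converse must account for all of these possibilities.

### A. Related past work

*1) Classical interference channels.* Etkin, Tse and Wang [2] showed that the Han–Kobayashi scheme [3], [4] is within one bit of the Gaussian capacity region. Their converse includes bounds on $2R_1+R_2$ and $R_1+2R_2$, and the symmetric rate follows the "W-curve". Feedback enlarges this region by an unbounded amount [5]. Classical messages over the bosonic interference channel were studied in [6].

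*2) Qubits through a beam splitter.* Wang et al. [1] modeled duplex transduction as a quantum interference channel and computed rate regions for thermal inputs. They briefly discussed LOCC assistance, and listed non-Gaussian encodings and adaptive control as future directions. With thermal inputs treated as noise, each pair sees a thermal attenuator, whose capacity is bounded in the photon number [7].

Zhang, Zou and Jiang [8] showed that one user can transmit perfectly if the other input is infinitely squeezed and the other output is homodyned. Without classical communication, non-Gaussian states at the second input also help [9]–[11]. Ideal grid states allow simultaneous transmission at suitable transmissivities [10].

*3) Converses under LOCC.* Teleportation simulation and the relative entropy of entanglement are the standard tools for point-to-point bosonic channels [7]; see [12] for recent energy-constrained results. They were applied to multiuser channels, including interference channels, in [13]. Multiple unicasts over noiseless quantum links were studied in [14], [15].

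To our knowledge, the LOCC-assisted capacity region of the bosonic interference channel was not known even to first order in the logarithm of the photon number.

### B. Contributions

1. We derive outer bounds that do not come from any bipartition of the terminals. They extend to four parties an argument of Linden, Popescu, Schumacher and Westmoreland [16]: a measurement by one party increases the entanglement between two others by at most the entropy it removes.
2. We show that these bounds apply to adaptive, energy-constrained protocols at a cost of a constant number of bits per channel use.
3. We convert classical interference channel codes into entanglement distribution protocols. The conversion combines the squeezing and homodyne idea of [8] with the erasure step used for quantum network coding in [15].
4. We prove that the bounds meet to within a universal constant for the symmetric channel.

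### C. Paper organization

Section II gives the model and Section III derives the outer bounds. Section IV evaluates them, presents the transmission strategies and proves the constant gap. Section V concludes. Two lemmas are proved in the appendices.

### D. Notation

Logarithms are in base 2 and $[x]^+=\max\{x,0\}$. The quadratures satisfy $[q,p]=\mathrm i$, so the photon number is $(q^2+p^2-1)/2$. We write $S$ for the von Neumann entropy and $D$ for the relative entropy. The function $g(x)=(x+1)\log(x+1)-x\log x$ is the largest entropy of a mode with $x$ photons on average. It is increasing and concave, and

$$\log(2x+1)\le g(x)\le \log(2x+1)+\log(e/2). \tag{1}$$

Standard facts on Gaussian states and channels can be found in [17].

## II. System Model

### A. The bosonic channel

Transmitter $T_k$, $k\in\{1,2\}$, controls a mode $A_k$ with annihilation operator $a_k$. A beam splitter of transmissivity $\eta\in[0,1]$ produces modes $B_1,B_2$ with

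$$b_1=\sqrt\eta\,a_1+\sqrt{1-\eta}\,a_2,\qquad b_2=\sqrt{1-\eta}\,a_1-\sqrt\eta\,a_2 .$$

Mode $B_k$ reaches receiver $R_k$ through a thermal attenuator with transmissivity $\tau\in(0,1]$ and environment photon number $\bar n\ge0$. The two attenuators are independent and identical. Define the noise level

$$\nu=(1-\tau)(1+\bar n)/\tau .$$

The channel is *noiseless* if $\nu=0$. We say that the interference is *weak* if $\eta\ge1/2$, and *strong* otherwise.

Let $\mathcal N_v$ denote a random Gaussian displacement with variance $v$ in each quadrature. We use two identities, both checked on first and second moments:

- The attenuator followed by a quantum-limited amplifier of gain $1/\tau$ equals $\mathcal N_\nu$.
- The attenuator equals a pure-loss channel of transmissivity $1/(1+\nu)$ followed by a quantum-limited amplifier.

### B. Protocols and capacity region

The four terminals have separate laboratories, arbitrary quantum memories and no prior entanglement. A protocol uses the channel $n$ times. Before, between and after the uses, the terminals run any finite-round LOCC. The expected photon number of each $A_k$, averaged over the $n$ uses, is at most $N<\infty$.

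A pair $(Q_1,Q_2)$ is achievable if there are protocols whose output has fidelity tending to one with a product of two maximally entangled states, the $k$-th shared by $T_k$ and $R_k$ and of Schmidt rank $K_k\ge 2^{nQ_k}$. The capacity region $\mathcal C(\eta,N,\tau,\bar n)$ is the closure of the set of achievable pairs. It is convex by time sharing.

**Definition 1.** The capacity region is known to within $\mathsf{GAP}$ qubits if there are explicit regions $\mathcal I\subseteq\mathcal C\subseteq\mathcal O$ such that $([Q_1-\mathsf{GAP}]^+,[Q_2-\mathsf{GAP}]^+)\in\mathcal I$ for every $(Q_1,Q_2)\in\mathcal O$.

## III. Outer bounds on the capacity region

This section treats the noiseless channel. Noise is reintroduced in Section IV-A.

We may let every terminal keep the environment of each of its operations. Conditioned on the public transcript, the four terminals then always hold a pure state. For a set $\mathcal K$ of terminals, $S(\mathcal K)$ denotes the entropy of its share of this state.

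These entropies have finite expectation. Indeed, LOCC does not increase them on average, and a channel use adds at most the entropy of the finite-energy modes that enter or leave $\mathcal K$.

### A. Known results and a preliminary lemma

The relative entropy of entanglement is $E_R(\rho)=\inf_\sigma D(\rho\|\sigma)$, where $\sigma$ is separable. We use the following properties [18], [19].

- **(P1)** $E_R$ is convex, lower semicontinuous and subadditive under tensor products. It does not increase on average under local instruments, and it is at most the entropy of either marginal.
- **(P2)** If $\rho$ has fidelity $f$ with a maximally entangled state of rank $K$, then $E_R(\rho)\ge f\log K-1$. This is data processing for the test that projects on that state, which separable states pass with probability at most $1/K$.
- **(P3)** If an ensemble $\{\rho_x\}$ has average $\bar\rho$ and Holevo information $\chi$, then
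$$E_R(\bar\rho)\le \mathbb E\,E_R(\rho_x)\le E_R(\bar\rho)+\chi .$$
The upper bound follows from $\mathbb E\,D(\rho_x\|\sigma)=\chi+D(\bar\rho\|\sigma)$, as in [16].

We write $E_k$ for $E_R$ of the reduced state of $T_kR_k$, taken across $T_k:R_k$.

The next lemma says that weak noise creates little entropy in a state of bounded energy.

**Lemma 1.** *Apply unitaries $e^{\mathrm i w_jO_j}$ in succession to a pure state, where the $w_j$ are independent centered Gaussians of variance $v$. The averaged state has entropy at most $\sum_j g(v\langle O_j^2\rangle)$, where each moment is evaluated in the averaged state just before the $j$-th unitary.*

*In particular, suppose $\mathcal N_v\otimes\mathcal N_v$ acts on two modes of a pure state, and the mean of their photon numbers is $x$. The resulting entropy is at most*

$$\chi_v(x):=4\,g\big(v(x+\tfrac12)+\tfrac12v^2\big).$$

*Proof.* See Appendix A. ∎

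### B. Novel outer bounds

Consider the following functionals of a four-party pure state. The weight $|\Phi|$ is the number of terms, and $\ell_\Phi$ is the combination of rates that $\Phi$ will bound.

| $\Phi$ | weight | $\ell_\Phi$ |
|---|---|---|
| $S(T_k)$ | 1 | $Q_k$ |
| $S(T_1R_2)$ | 1 | $Q_1+Q_2$ |
| $F=S(T_1)+S(T_2)+S(R_1)+S(R_2)-S(T_1R_1)$ | 5 | $2(Q_1+Q_2)$ |
| $H=E_1+E_2+S(T_1R_1)$ | 3 | $Q_1+Q_2$ |
| $G_1=S(T_1)+S(R_1)+E_2$ | 3 | $2Q_1+Q_2$ |
| $G_2=S(T_2)+S(R_2)+E_1$ | 3 | $Q_1+2Q_2$ |

The first two rows give cut-set bounds. The last four give the new bounds.

**Lemma 2.** *No functional in the table increases on average under LOCC.*

*Proof.* It suffices to consider one terminal $X$ that performs an instrument with one Kraus operator per outcome and announces the outcome. Let $\Delta(\mathcal K)$ be the expected decrease of $S(\mathcal K)$. By purity, $\Delta(\mathcal K)=\Delta(\mathcal K^c)$.

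If $X\notin\mathcal K$, the average state of $\mathcal K$ is unchanged. Hence $\Delta(\mathcal K)$ is the Holevo information between the outcome and $\mathcal K$. By data processing, it is at most the Holevo information of the three terminals other than $X$, which equals $\Delta(X)$. Passing to complements when $X\in\mathcal K$, we obtain

$$0\le\Delta(\mathcal K)\le\Delta(X)\quad\text{for every }\mathcal K. \tag{2}$$

This settles the first two rows. The expected change of $F$ is at most $-\Delta(X)+\Delta(T_1R_1)\le0$.

For the remaining rows, suppose that $X\in\{T_1,R_1\}$; the other case is symmetric. By (P1), $E_1$ does not increase on average, so neither does $G_2$. By (P3), the expected increase of $E_2$ is at most

$$\Delta(T_2R_2)=\Delta(T_1R_1)\le\Delta(X).$$

In $H$ this increase is offset by the decrease of $S(T_1R_1)$. In $G_1$ it is offset by the decrease of $S(X)$. ∎

Let $\Psi_M$ be the four-party pure state obtained as follows. Each $T_k$ prepares a two-mode squeezed vacuum with $M$ photons per mode, keeps one mode, and sends the other through the noiseless channel.

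**Theorem 1.** *Let $M>0$ and $v=(\sqrt{M+1}-\sqrt M)^2$. Every pair achievable on the noiseless channel with budget $N$ satisfies, for every row of the table,*

$$\ell_\Phi(Q_1,Q_2)\le\Phi(\Psi_M)+|\Phi|\,\chi_v(N). \tag{3}$$

*Proof.* We bound the growth of $\Phi$ in one channel use, and then evaluate $\Phi$ on the final state.

*One channel use.* Fix a transcript. Let $\psi$ and $\psi'$ be the states before and after the use, and let $x$ be the mean photon number of the two inputs. Let $\bar\rho$ be the state obtained from $\psi$ by applying $\mathcal N_v$ to both inputs and then using the channel. Lemma 1 gives $S(\bar\rho)\le\chi_v(x)$.

The state $\bar\rho$ is the average of two different pure-state ensembles.

1. Displacements of the inputs become displacements of the outputs. So $\bar\rho$ is an average of images of $\psi'$ under local unitaries. Every term of $\Phi$ takes the same value on these images as on $\psi'$.
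2. Give the terminals a copy of $\Psi_M$. Each $T_k$ performs a Bell measurement on $A_k$ and its mode of $\Psi_M$. The receivers apply the unit-gain teleportation corrections, propagated through the beam splitter. This teleportation implements $\mathcal N_v$ on each input [17], [20]. So $\bar\rho$ is also the average of pure states $\psi_z$ obtained from $\psi\otimes\Psi_M$ by LOCC.

For any pure-state ensemble with average $\bar\rho$, the Holevo information of any subsystem is at most $S(\bar\rho)$. Therefore, using (P3) for the second inclusion,

$$\mathbb E\,S(\mathcal K)\in\big[S(\bar\rho_{\mathcal K})-S(\bar\rho),\ S(\bar\rho_{\mathcal K})\big],\qquad \mathbb E\,E_k\in\big[E_k(\bar\rho),\ E_k(\bar\rho)+S(\bar\rho)\big].$$

The averages of each term over the two ensembles thus differ by at most $S(\bar\rho)$. It follows that

$$\Phi(\psi')\le\mathbb E\,\Phi(\psi_z)+|\Phi|\chi_v(x)\le\Phi(\psi)+\Phi(\Psi_M)+|\Phi|\chi_v(x). \tag{4}$$

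The last step uses Lemma 2, additivity of entropy and subadditivity of $E_R$.

*All channel uses.* The initial state is a product state, on which $\Phi=0$. Apply (4) to every use and Lemma 2 between uses. Since $\chi_v$ is increasing and concave,

$$\mathbb E\,\Phi(\text{final state})\le n\big[\Phi(\Psi_M)+|\Phi|\chi_v(N)\big]. \tag{5}$$

*The final state.* Let $f$ be the output fidelity given the transcript, so that $\mathbb E f\to1$. By (P1) and (P2), each of $S(T_k)$, $S(R_k)$ and $E_k$ is at least $f\log K_k-1$. Likewise, $S(T_1R_2)\ge f\log(K_1K_2)-1$. Together with $S(T_1R_1)\ge0$, these bounds handle every row except $F$.

For $F$, write $F=I(T_1;R_1)+S(T_2)+S(R_2)$. Data processing and the Fannes–Audenaert inequality on the output registers give

$$I(T_1;R_1)\ge\big(2-4\sqrt{1-f}\big)\log K_1-3 .$$

Take expectations, divide (5) by $n$ and let $n\to\infty$. This proves (3). ∎

## IV. The capacity region to within a constant gap

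Define the effective photon number $N_*=\min\{N,1/\nu\}$, with $1/0=\infty$, and set

$$s=\log(1+N_*),\qquad c=\log\big(\eta+(1-\eta)2^{2s}\big),\qquad d=\log\big(1-\eta+\eta\,2^{2s}\big).$$

The quantities $c$ and $d$ measure the cross and direct couplings, and both lie in $[0,2s]$. Let $\mathcal P$ be the set of nonnegative pairs satisfying

$$
\begin{aligned}
Q_1,\ Q_2&\le s, &&\text{(6a)}\\
Q_1+Q_2&\le d, &&\text{(6b)}\\
Q_1+Q_2&\le 2s-c/2, &&\text{(6c)}\\
Q_1+Q_2&\le\max\{c,\,2s-c\}, &&\text{(6d)}\\
2Q_1+Q_2,\ \ Q_1+2Q_2&\le\max\{2s,\,3s-c\}. &&\text{(6e)}
\end{aligned}
$$

**Theorem 2.** *For all $\eta$, $N$, $\tau$ and $\bar n$:*

1. *If $(Q_1,Q_2)\in\mathcal C$, then $([Q_1-9]^+,[Q_2-9]^+)\in\mathcal P$.*
2. *If $(Q_1,Q_2)\in\mathcal P$, then $([Q_1-7]^+,[Q_2-7]^+)\in\mathcal C$.*

*Hence the capacity region is known to within 16 qubits per user.*

Section IV-A proves part 1. Sections IV-B and IV-C prove part 2.

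### A. Outer bound region

We first remove the noise.

**Lemma 3.** $\mathcal C(\eta,N,\tau,\bar n)\subseteq\mathcal C(\eta,N_*,1,0)$.

*Proof.* See Appendix B. ∎

Next we evaluate the functionals on $\Psi_M$. Put $V=M+1/2$. Every terminal holds a thermal mode, and the two transmitters' modes are independent. Thus

$$S(T_k)=S(R_k)=g(M),\qquad S(R_1R_2)=2g(M). \tag{7}$$

The state of $T_1R_1$ is Gaussian, with local variances $V$ and quadrature covariances $\pm\sqrt{\eta(V^2-1/4)}$. The product of its symplectic eigenvalues is $V^2-\eta(V^2-1/4)=J_\eta/4$, where

$$J_\eta=\eta+4(1-\eta)V^2 .$$

The state of $T_1R_2$ has the same form with $\eta$ replaced by $1-\eta$. Since $2\log(e/2)<0.89$, (1) gives

$$0\le S(T_1R_1)-\log J_\eta\le0.89,\qquad 0\le S(T_1R_2)-\log J_{1-\eta}\le0.89. \tag{8}$$

To bound $E_1$, apply $\mathcal N_1$ to $R_1$. This channel is entanglement breaking, and it is a mixture of local unitaries. It changes the product of the symplectic eigenvalues to $J_\eta/4+V$. Applying (P3) to the ensemble of displaced states yields

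$$E_1+S(T_1R_1)\le\log(J_\eta+4V)+0.89. \tag{9}$$

The same bound holds with $E_2$ in place of $E_1$.

Now choose $M=4(N_*+1)$. Then $v\le1/(4M)$, so $\chi_v(N_*)\le4g(1/16)<1.4$. Also $2^s\le2V\le9\cdot2^s$, which gives $2^c\le J_\eta\le81\cdot2^c$ and $J_{1-\eta}\le81\cdot2^d$. From (1) and (7)–(9),

$$
\begin{gathered}
S(T_k),\,S(R_k)\le s+3.7,\qquad S(T_1R_2)\le d+7.3,\qquad S(T_1R_1)\ge c,\\
E_k\le[s-c]^++5.2,\qquad E_1+S(T_1R_1)\le\max\{s,c\}+7.6 .
\end{gathered}
$$

By Theorem 1 and Lemma 3, every pair in $\mathcal C$ satisfies (6a)–(6e) with the right-hand sides increased by

$$5.1,\qquad 8.7,\qquad 10.9,\qquad 17,\qquad 16.8,$$

respectively. These come from $S(T_k)$, $S(T_1R_2)$, $F$, $H$ and $G_k$, in that order.

If both rates are at least 9, subtracting 9 from each absorbs all five constants. Otherwise, say $Q_2<9$. Then $[Q_1-9]^+\le\min\{s,d\}$ by the first two bounds. Since $c\le2s$, the point $(\min\{s,d\},0)$ lies in $\mathcal P$. This proves part 1.

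### B. Transmission strategies and achievable rate regions

If $s\le7$, part 2 is trivial by (6a). We therefore assume $N_*>127$. Both receivers amplify, so each output of the beam splitter suffers the noise $\mathcal N_\nu$, with $\nu\le1/N_*$.

We use the following published result for finite-dimensional states.

**Distillation theorem** ([21] without helpers; [22], [23] with helpers). *Suppose two parties $T,R$ and a set $\mathcal H$ of helpers share many copies of a possibly mixed state. By LOCC, $T$ and $R$ can distill entanglement at every rate below*

$$\min_{\mathcal K\subseteq\mathcal H}\big[S(R\,\mathcal K)-S(T\,R\,\mathcal H)\big].$$

It extends to finitely many finite-energy modes by local truncation in the Fock basis, because entropy is continuous on sets of bounded energy.

#### 1) Coherent use of a classical code

Consider the classical real Gaussian interference channel with unit noise and

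$$\mathsf{snr}=\eta\,2^{2s}/5,\qquad \mathsf{inr}=(1-\eta)\,2^{2s}/5. \tag{10}$$

**Lemma 4.** *If $(r_1,r_2)$ is achievable on the classical channel (10) without cooperation, then $([r_1-2]^+,[r_2-2]^+)\in\mathcal C$.*

*Proof.* Set $\sigma^2=1/(4N_*)$ and $P=(\sigma^2+\nu)2^{2s}/5$. Then

$$P\le\frac{(1+N_*)^2}{4N_*}\le N_*,\qquad \nu P\le1 .$$

Take a classical code with codewords $x_k(m_k)\in\mathbb R^n$, $m_k\in\{1,\dots,L_k\}$, and power at most $P$. It is designed for the noiseless outputs

$$y_1=\sqrt\eta\,x_1+\sqrt{1-\eta}\,x_2,\qquad y_2=\sqrt{1-\eta}\,x_1-\sqrt\eta\,x_2,$$

observed in Gaussian noise of variance $\sigma^2+\nu$. This is the channel (10) up to scaling and signs. Let $\varepsilon$ be the average error probability.

*Encoding.* For $x\in\mathbb R^n$, let $|x\rangle_\sigma$ be the $n$-mode squeezed vacuum with position variance $\sigma^2$, displaced to position $x$. Transmitter $T_k$ prepares

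$$L_k^{-1/2}\sum_{m_k}|m_k\rangle\,|x_k(m_k)\rangle_\sigma$$

and sends the $n$ modes. It uses at most $\tfrac12\big(P+\sigma^2+1/(4\sigma^2)-1\big)\le N_*$ photons per mode.

Both inputs are equally squeezed, so the beam splitter maps $|x_1\rangle_\sigma|x_2\rangle_\sigma$ to $|y_1\rangle_\sigma|y_2\rangle_\sigma$. The noise then displaces the modes of $R_k$ by $u_k$ in position and by $w_k$ in momentum.

*Decoding.* Receiver $R_k$ applies its classical decoder coherently to the position values of its modes, writing the estimate into a new register.

Define the *ideal state* by writing $m_k$ into that register instead. Given the noise, the inner product of the actual and ideal states is the conditional probability that both decoders are correct. Its average is at least $1-\varepsilon$. The two states, averaged over the noise, are therefore within trace distance $\sqrt{2\varepsilon}$. We continue with the ideal state.

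*Erasure.* Receiver $R_k$ measures the momenta of its $n$ modes and announces the outcome $p_k$. The momentum wavefunction depends on $(m_1,m_2)$ only through the phase $e^{-\mathrm i(p_k-w_k)\cdot y_k}$.

Because $y_1,y_2$ are linear in $x_1,x_2$, the known phase $e^{-\mathrm i(p_1\cdot y_1+p_2\cdot y_2)}$ is a function of $m_1$ times a function of $m_2$. Each transmitter removes its own factor. The remaining state is

$$\bigotimes_{k=1}^2\ L_k^{-1/2}\sum_{m_k}e^{\mathrm i\,w_k'\cdot x_k(m_k)}\,|m_k\rangle_{T_k}|m_k\rangle_{R_k}.$$

Here $(w_1',w_2')$ is an orthogonal transform of $(w_1,w_2)$, so its entries are independent Gaussians of variance $\nu$.

*Distillation.* Apply Lemma 1 to the observables $O_j=\sum_m x_{k,j}(m)|m\rangle\langle m|$. After averaging over $w_k'$, the state of pair $k$ satisfies

$$S(T_kR_k)\le n\,g(\nu P)\le2n,\qquad S(R_k)=\log L_k .$$

By continuity of entropy, the actual state has $S(R_k)-S(T_kR_k)\ge\log L_k-2n-o(n)$ as $\varepsilon\to0$.

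Repeat the block independently many times, and let each pair distill without helpers. The pairs act on disjoint systems and each fidelity tends to one, so the joint fidelity tends to one as well. ∎

#### 2) One pair assists the other

**Lemma 5.** *$\mathcal C$ contains every nonnegative pair with $Q_1+Q_2\le\min\{s,d\}-5.8$.*

*Proof.* The transmitters send halves of two-mode squeezed vacua with $M=N_*/4$. The terminals obtain $\Psi_M$ with noise $\mathcal N_\nu$ on both received modes. By Lemma 1, its total entropy is at most

$$\chi_\nu(M)\le4g(0.26)<3.8 .$$

Let $T_2$ and $R_2$ be helpers for the first pair. The noise is a mixture of local unitaries, so it does not lower any entropy $S(R_1\mathcal K)$.

In $\Psi_M$, the four entropies $S(R_1\mathcal K)$ are $g(M)$, $g(M)$, $2g(M)$ and $S(R_1T_2)=S(T_1R_2)$. Since $2M+1\ge2^s/2$, (1) and (8) give

$$g(M)\ge s-1,\qquad S(T_1R_2)\ge d-2 .$$

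The distillation theorem therefore achieves $([\min\{s,d\}-5.8]^+,0)$. Exchanging the roles of the pairs and time sharing completes the proof. ∎

### C. Constant gap characterization

#### 1) Weak interference ($\eta\ge1/2$)

Use the Han–Kobayashi scheme on (10), with Gaussian inputs and private power fraction $\lambda=\min\{1,1/\mathsf{inr}\}$ as in [2]. In the compact form of [4], it achieves

$$r_k\le h_4,\qquad r_1+r_2\le\min\{h_1+h_3,\,2h_2\},\qquad 2r_1+r_2,\ r_1+2r_2\le h_1+h_2+h_3,$$

where, with $Z=1+\lambda\,\mathsf{inr}$,

$$
\begin{aligned}
h_1&=\tfrac12\log\frac{1+\mathsf{snr}+\mathsf{inr}}{Z}, & h_2&=\tfrac12\log\frac{1+\lambda\,\mathsf{snr}+\mathsf{inr}}{Z},\\
h_3&=\tfrac12\log\Big(1+\frac{\lambda\,\mathsf{snr}}{Z}\Big), & h_4&=\tfrac12\log\Big(1+\frac{\mathsf{snr}}{Z}\Big).
\end{aligned}
$$

We have $Z\le2$, $\mathsf{snr}\ge2^{2s}/10$, $1+\mathsf{inr}\ge2^c/5$ and $\lambda\ge2^{-c}$. Since $\tfrac12\log20<2.2$,

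$$h_1,h_4\ge s-2.2,\qquad h_3\ge s-\frac c2-2.2,\qquad h_2\ge\frac12\max\{c,2s-c\}-2.2 .$$

Compare $h_4$ with (6a), $h_1+h_3$ with (6c), $2h_2$ with (6d), and $h_1+h_2+h_3$ with (6e). If $(Q_1,Q_2)\in\mathcal P$ and both rates are at least 2.2, then $(Q_1-2.2,Q_2-2.2)$ is classically achievable.

If one rate is below 2.2, that user stays silent. The other user then achieves $\tfrac12\log(1+\mathsf{snr})\ge s-2.2$.

In both cases, Lemma 4 gives $([Q_1-4.2]^+,[Q_2-4.2]^+)\in\mathcal C$.

#### 2) Strong interference ($\eta<1/2$)

Here $c\ge2s-1$. By (6b) and (6c), every pair in $\mathcal P$ satisfies $Q_1+Q_2\le\min\{s,d\}+1/2$. Lemma 5 then gives $([Q_1-6.3]^+,[Q_2-6.3]^+)\in\mathcal C$.

This completes the proof of Theorem 2. ∎

### D. Discussion

**Fixed transmissivity.** For fixed $0<\eta<1$, both $c$ and $d$ equal $2s-O(1)$. The sum capacity is therefore $\log(1+N_*)+O(1)$, with a constant depending only on $\eta$. Time sharing is optimal to first order.

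Cut-set arguments cannot prove this. On the noiseless channel, (7) and (8) show that each bipartition separating both pairs supports $2s-O(1)$ ebits per use. The factor of two is recovered by $F$.

**Weak crosstalk.** Let $\nu=0$ and $1-\eta=\tfrac12N^{-2(1-\alpha)}$, with $\alpha\in[0,1]$. As $N\to\infty$, the largest common rate, divided by $\log N$, tends to

$$\min\big\{1-\alpha/2,\ \max\{\alpha,1-\alpha\}\big\}.$$

This is the weak interference part of the W-curve [2]. For $1/2<\alpha<1$, the bounds on $2Q_1+Q_2$ and $Q_1+2Q_2$ are not implied by the others. They show that if one pair operates at its full first-order rate, the other pair's first-order rate is zero.

Feedback alone lifts the classical symmetric rate above the W-curve [5]. For qubits, Theorem 2 shows that unlimited classical interaction does not. One classical code followed by erasure and distillation is approximately optimal.

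**Low efficiency.** Let $\nu=0$ and $\eta=\tfrac12N^{-2\gamma}$, with $\gamma\ge0$. The normalized sum capacity tends to $\min\{1,2[1-\gamma]^+\}$. A transducer with efficiency as low as order $1/N$ therefore still carries $\log N-O(1)$ qubits per use.

**Loss.** The budget and the noise enter (6) only through $N_*$. Raising the photon number beyond $1/\nu$ adds at most a constant to the rates.

## V. Conclusions

We characterized the LOCC-assisted quantum capacity region of the symmetric two-user bosonic interference channel to within 16 qubits per user, uniformly in all parameters. The converse rests on three kinds of four-party monotones, which play the roles of the sum-rate and weighted sum-rate bounds of the classical channel. Achievability uses a coherent Han–Kobayashi code in weak interference and assisted distillation in strong interference. The constant has not been optimized. The exact region, and the region for unequal budgets or unequal losses, are not determined here.

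## Appendix A: Proof of Lemma 1

For each $j$, introduce an ancilla mode in the centered pure Gaussian state with position variance $v$ and momentum variance $1/(4v)$. Apply $e^{\mathrm i\hat w_jO_j}$, where $\hat w_j$ is the position of the ancilla. Tracing out the ancillas gives the averaged state. The global state is pure, so the entropy of the averaged state is at most the sum of the ancilla entropies.

After its interaction, ancilla $j$ has second moments $v$ in position and $1/(4v)+\langle O_j^2\rangle$ in momentum. A squeezing unitary equalizes these moments, which gives the photon number

$$\sqrt{1/4+v\langle O_j^2\rangle}-1/2\le v\langle O_j^2\rangle .$$

This proves the first claim.

The channel $\mathcal N_v$ consists of a step with $O=q$ followed by a step with $O=p$. The first step raises $\langle p^2\rangle$ by $v$. Each mode thus contributes at most $g(v\langle q^2\rangle)+g(v\langle p^2\rangle+v^2)$. For two modes, the four arguments have mean $v(x+1/2)+v^2/2$. Concavity of $g$ proves the second claim. ∎

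## Appendix B: Proof of Lemma 3

Assume $\nu>0$, since otherwise there is nothing to prove. Write each attenuator as a pure-loss channel of transmissivity $t=1/(1+\nu)$ followed by an amplifier.

Equal losses on the two outputs commute with the beam splitter. The noisy channel can therefore be simulated on the noiseless one: the transmitters apply the loss and the receivers apply the amplifiers. Loss does not raise the photon number, so this proves the lemma when $N\le1/\nu$.

Now suppose $N>1/\nu$. A transmitter implements the loss using a vacuum mode $a_0$, producing

$$a'=\sqrt t\,a+\sqrt{1-t}\,a_0,\qquad e=\sqrt{1-t}\,a-\sqrt t\,a_0 .$$

It heterodynes $e$ and announces the outcome $z$. It then displaces $a'$ by $-\kappa z$, where $\kappa=\sqrt{t/(1-t)}$, and sends this mode. The receivers undo the displacement at the outputs. Averaging over $z$ reproduces the loss channel exactly.

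Heterodyne detection measures antinormally ordered moments, and $a'-\kappa e=a_0/\sqrt{1-t}$. The expected photon number of the transmitted mode is therefore

$$\big\langle(a'-\kappa e)^\dagger(a'-\kappa e)\big\rangle+\kappa^2=\kappa^2=1/\nu .$$

The simulation thus meets the budget $N_*$. ∎

## References

[1] Z. Wang, M. Zhang, Y. Wong, C. Zhong and L. Jiang, "Optimized protocols for duplex quantum transduction," *Phys. Rev. Lett.* 131, 220802, 2023.

[2] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory* 54(12), 2008.

[3] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory* 27(1), 1981.

[4] H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory* 54(7), 2008.

[5] C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory* 57(5), 2011.

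[6] S. Guha, I. Savov and M. M. Wilde, "The free space optical interference channel," *Proc. IEEE ISIT*, 2011.

[7] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, "Fundamental limits of repeaterless quantum communications," *Nat. Commun.* 8, 15043, 2017.

[8] M. Zhang, C.-L. Zou and L. Jiang, "Quantum transduction with adaptive control," *Phys. Rev. Lett.* 120, 020502, 2018.

[9] L. Lami, M. B. Plenio, V. Giovannetti and A. S. Holevo, "Bosonic quantum communication across arbitrarily high loss channels," *Phys. Rev. Lett.* 125, 110504, 2020.

[10] Z. Wang and L. Jiang, "Passive environment-assisted quantum communication with GKP states," arXiv:2401.16781.

[11] E. Voss, B. Li, Z. Wang and L. Jiang, "Passive environment-assisted quantum communication," arXiv:2602.21549.

[12] S. Pirandola, "Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels," arXiv:2610.06832.

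[13] R. Laurenza and S. Pirandola, "General bounds for sender-receiver capacities in multipoint quantum communications," *Phys. Rev. A* 96, 032318, 2017.

[14] D. Leung, J. Oppenheim and A. Winter, "Quantum network communication—the butterfly and beyond," *IEEE Trans. Inf. Theory* 56(7), 2010.

[15] H. Kobayashi, F. Le Gall, H. Nishimura and M. Rötteler, "General scheme for perfect quantum network coding with free classical communication," *Proc. ICALP*, 2009.

[16] N. Linden, S. Popescu, B. Schumacher and M. Westmoreland, "Reversibility of local transformations of multiparticle entanglement," *Quantum Inf. Process.* 4, 2005.

[17] C. Weedbrook et al., "Gaussian quantum information," *Rev. Mod. Phys.* 84, 621, 2012.

[18] V. Vedral and M. B. Plenio, "Entanglement measures and purification procedures," *Phys. Rev. A* 57, 1619, 1998.

[19] L. Lami and M. E. Shirokov, "Attainability and lower semi-continuity of the relative entropy of entanglement and variations on the theme," *Ann. Henri Poincaré* 24, 2023.

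[20] S. L. Braunstein and H. J. Kimble, "Teleportation of continuous quantum variables," *Phys. Rev. Lett.* 80, 869, 1998.

[21] I. Devetak and A. Winter, "Distillation of secret key and entanglement from quantum states," *Proc. R. Soc. A* 461, 2005.

[22] M. Horodecki, J. Oppenheim and A. Winter, "Quantum state merging and negative information," *Commun. Math. Phys.* 269, 2007.

[23] N. Dutil and P. Hayden, "Assisted entanglement distillation," *Quantum Inf. Comput.* 11, 2011.
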